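\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}

\title[A determinant proof of energy monotonicity]
{A determinant proof of pointwise energy monotonicity in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu recently proved the Dai--Li conjecture for stable $\mathrm{SL}(2,\C)$ Higgs
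bundles: the energy density is pointwise nondecreasing along the $\C^*$-flow,
and off the fixed locus its derivative is positive wherever the Higgs field is
nonzero. We give a simpler proof. If $h_t$ is the harmonic metric of
$(E,t\Phi)$, the logarithmic derivative of the rescaled metric $th_t$ solves a
homogeneous linear equation. Its determinant satisfies a linear differential
inequality on the whole surface, and one application of the strong maximum
principle gives both monotonicity and rigidity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a closed connected Riemann surface of genus at least two,
with a conformal metric $g_X$. By Hitchin \cite{Hitchin} and Simpson
\cite{Simpson}, a stable $\mathrm{SL}(n,\C)$ Higgs bundle $(E,\Phi)$ on $X$
has exactly one harmonic metric of determinant one. This metric defines an
equivariant harmonic map from $\widetilde X$ to
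$\mathrm{SL}(n,\C)/\mathrm{SU}(n)$, whose \textbf{energy density} is a fixed
positive multiple of the squared norm of $\Phi$; see \cite{LiHarmonic}.

The group $\C^*$ acts on Higgs bundles by rescaling $\Phi$, and $(E,\Phi)$ is
called \textbf{$\C^*$-fixed} if it is isomorphic to $(E,\lambda\Phi)$ for all
$\lambda\in\C^*$. The integral of the energy density is a nondecreasing
function of $|\lambda|$ \cite{Hitchin}. The \textbf{Dai--Li conjecture}
\cite[Conjecture~10.2]{LiSurvey} asks for the same behaviour at each point of
$X$. It was verified for stable cyclic Higgs bundles by Dai and Li
\cite{DaiLi}, and for stable simple Coxeter cyclic $G$-Higgs bundles by Sagman
and To\v{s}i\'c \cite{SagmanTosic}, in both cases by a maximum principle for
systems. Hu \cite{Hu} then proved it in rank two and, by a separate
construction, disproved it in every higher rank.

The argument of $\lambda$ has no effect on the harmonic metric, so we take
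$\lambda=t>0$. We write $h_t$ for the harmonic metric of $(E,t\Phi)$ with
determinant one, and $e_t$ for its energy density. The purpose of this note is
to give a simpler proof of Hu's main theorem.

\begin{theorem}[{Hu \cite[Theorem~1.1]{Hu}}]\label{thm:main}
The following hold for every stable $\mathrm{SL}(2,\C)$ Higgs bundle $(E,\Phi)$
on $X$.
\begin{enumerate}
\item \emph{(Monotonicity.)} The derivative $\partial_te_t$ is nonnegative on
$X$ for all $t>0$.
\item \emph{(Rigidity.)} If for some $t>0$ it vanishes at a point where
$\Phi\ne0$, then $(E,\Phi)$ is $\C^*$-fixed.
\end{enumerate}
\end{theorem}

In rank two the trace-free endomorphisms of $E$ form the bundle
$\operatorname{Sym}^2E$, so multiplying $\Phi$ by $t$ has the same effect on
its norm as multiplying the metric of $E$ by $t$. This suggests proving that
$th_t$ increases with $t$. We therefore study
\[
 P_t:=h_t^{-1}\partial_t(th_t),
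\]
an $h_t$-self-adjoint endomorphism of $E$ with trace $2$.

\begin{proposition}[Positivity alternative]\label{prop:positive}
For each $t>0$, either $P_t$ is positive definite at every point of $X$, or
$P_t$ has the constant eigenvalues $2$ and $0$ and $(E,\Phi)$ is
$\C^*$-fixed.
\end{proposition}

Two observations lead to the proof. First, writing $t\Phi=A\,dz$, both the
linearized Hitchin equation and the variation of the energy are homogeneous in
$P=P_t$:
\[
 \dbar D'P=2[A,A^*P],\qquad t\partial_t|A|^2=2\tr(A^*PA).
\]
The second formula shows at once that Proposition~\ref{prop:positive} implies
Theorem~\ref{thm:main}. Second, since $\tr P=2$, positivity of $P$ is
positivity of the smooth function $\det P$. The first formula makes $\det P$ a
supersolution of a linear equation on all of $X$, regardless of its sign. Thus
a nonpositive minimum forces $\det P$ to be constant, and this happens only at
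a $\C^*$-fixed point.

The only earlier proof that we know is Hu's, and we owe to it the plan of
differentiating Hitchin's equation along the ray and controlling
$\Gamma=P-I$ by a maximum principle. Proposition~\ref{prop:positive}
corresponds to Propositions~1.2 and~4.1 of \cite{Hu} taken together, and our
last step, the vanishing of the diagonal of $\Phi$, is also found there. Hu
converts the Bochner formula for $\tr\Gamma^2$ into an equation for the top
eigenvalue $\gamma$ of $\Gamma$, valid on $\{\gamma>0\}$. This uses smooth
eigenframes, the variation formula for a simple eigenvalue, and a comparison of
$|D'\Gamma|$ with $|\partial\gamma|$. Three maximum-principle arguments follow:
for a proper component of $\{\gamma>1\}$, for the case $\gamma>1$ everywhere,
and for the borderline case $\max\gamma=1$. The last two each need their own
analysis of a splitting of $E$. With the determinant, no eigenvalue or
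eigenvector is differentiated and no subset of $X$ is singled out. The maximum
principle is applied once, and there is one equality case. No result of
\cite{Hu} is used below.

Section~\ref{sec:conventions} fixes notation and recalls standard facts. The
proof itself occupies Sections~\ref{sec:linear} and~\ref{sec:proof}.

\subsection*{AI Declaration:} The proof and the text of this note were produced
by an AI model.

\section{Notation and the family of harmonic metrics}\label{sec:conventions}

From now on $(E,\Phi)$ is as in Theorem~\ref{thm:main}. Thus $\det E$ is
trivial, $\tr\Phi=0$, and every $\Phi$-invariant holomorphic line subbundle of
$E$ has negative degree. Another fixed choice of determinant metric would
multiply $h_t$ by a factor independent of $t$, changing neither $e_t$ nor
$P_t$.

We compute in a holomorphic coordinate $z$ and a holomorphic frame of $E$, both
independent of $t$, and we drop the subscript $t$. Put $\partial=\partial_z$,
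$\dbar=\partial_{\bar z}$ and $t\Phi=A\,dz$. For an endomorphism $B$ of $E$,
put
\[
 B^*=h^{-1}\bar B^{\mathsf T}h,\qquad |B|^2=\tr(BB^*),\qquad
 D'B=\partial B+[h^{-1}\partial h,B].
\]
Then $D'$ and $\dbar$ are the two components of the Chern connection, so
$\dbar B=(D'B)^*$ whenever $B=B^*$. Hitchin's equation and the energy density
are
\begin{equation}\label{eq:hitchin}
 \dbar(h^{-1}\partial h)=[A,A^*],\qquad e_t=\kappa|A|^2,
\end{equation}
where $\kappa$ is a positive function on the chart that does not depend on $t$.

The next two lemmas are standard. The second only serves to give a meaning to
the $t$-derivatives.

\begin{lemma}[Parallel endomorphisms]\label{lem:parallel}
Let $B$ be a self-adjoint endomorphism of $E$ with $D'B=0$, and suppose that
$B$ is not a constant multiple of $I$. Then the eigenvalues of $B$ are
constant, its eigenlines split $E$ holomorphically, and $[B,\Phi]\not\equiv0$.
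\end{lemma}

\begin{proof}
We have $\dbar B=(D'B)^*=0$, so $B$ is parallel, which gives the first two
claims. If $B$ commuted with $\Phi$, both eigenlines would be invariant and
hence of negative degree. But their degrees add up to $0$.
\end{proof}

\begin{lemma}[Smoothness in $t$]\label{lem:smooth}
The metric $h_t$ is smooth on $(0,\infty)\times X$.
\end{lemma}

\begin{proof}
Fix $t_0$, let $h=h_{t_0}$, and let $\xi$ range over trace-free
$h$-self-adjoint endomorphisms. Evaluate the difference of the two sides of
Hitchin's equation on $(t\Phi,he^\xi)$, conjugate by $e^{\xi/2}$, and multiply
by $\kappa$. The result is again a global trace-free $h$-self-adjoint
endomorphism, and defines a smooth map
$(0,\infty)\times C^{k+2,\alpha}\to C^{k,\alpha}$. Its $\xi$-derivative at
$(t_0,0)$ is the Laplace-type operator
$\xi\mapsto\kappa(\dbar D'\xi-[A,[A^*,\xi]])$, which has index zero. If $\xi$
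is in the kernel, pairing with $\xi$ and integrating by parts gives
$\int_X\kappa(|D'\xi|^2+|[\xi,A]|^2)\,\mathrm{vol}_{g_X}=0$, so $\xi=0$ by
Lemma~\ref{lem:parallel}. The implicit function theorem now gives, for each
$k$, a smooth curve of $C^{k+2,\alpha}$ solutions near $t_0$. By elliptic
regularity and uniqueness, this curve is $h_t$.
\end{proof}

\section{The homogeneous linearization and the determinant identity}
\label{sec:linear}

\subsection{Variation of the equation and of the energy}

Let $\delta=t\partial_t$ and $\Gamma=h^{-1}\delta h$, so that $P=I+\Gamma$. The
endomorphism $\Gamma$ is self-adjoint because $\delta h$ is Hermitian, and
trace-free because the determinant metric is fixed.

\begin{proposition}[Homogeneous variation formulas]\label{prop:variation}
We have
\begin{equation}\label{eq:variation}
 \dbar D'P=2[A,A^*P],\qquad \delta|A|^2=2\tr(A^*PA).
\end{equation}
\end{proposition}

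\begin{proof}
The product rule gives
\[
 \delta(h^{-1}\partial h)=D'\Gamma=D'P,\qquad \delta A=A,\qquad
 \delta(A^*)=A^*+A^*\Gamma-\Gamma A^*.
\]
Hence $\delta[A,A^*]=[A,M]$ and $\delta|A|^2=\tr(AM)$, where
\[
 M:=A^*+\delta(A^*)=2A^*P-(A^*\Gamma+\Gamma A^*).
\]
The square of a trace-free $2\times2$ matrix is a scalar matrix. By
polarization, so is $A^*\Gamma+\Gamma A^*$. Scalar matrices contribute to
neither $[A,M]$ nor $\tr(AM)$, so we may replace $M$ by $2A^*P$ in both. This
gives the second formula, and applying $\delta$ to Hitchin's equation gives the
first.
\end{proof}

\subsection{The equation for the determinant}

Let $w:=\det P$, a smooth real function on $X$. At any given point, choose an
orthonormal basis of the fibre in which
\begin{equation}\label{eq:basis}
 P=\begin{pmatrix}p&0\\0&q\end{pmatrix},\quad p\ge q,
 \qquad
 A=\begin{pmatrix}a&b\\c&-a\end{pmatrix}.
\end{equation}
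This basis is used only to evaluate a trace, so its dependence on the point
is irrelevant.

\begin{proposition}[Determinant identity]\label{prop:det}
At every point,
\begin{equation}\label{eq:det}
 \dbar\partial w=2\bigl(|b|^2+|c|^2\bigr)w-R,
 \qquad\text{where}\quad
 R:=|D'P|^2+2p^2|b|^2+2q^2|c|^2\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Since $\tr P=2$, we have $w=2-\frac12\tr P^2$, and so $\partial w=-\tr(PD'P)$.
Using $\dbar P=(D'P)^*$ and \eqref{eq:variation}, we get
\[
 \dbar\partial w=-|D'P|^2-2\tr\bigl(P^2AA^*-PA^*PA\bigr).
\]
In the basis \eqref{eq:basis}, the entry $A_{ij}$ contributes
$(P_{ii}^2-P_{ii}P_{jj})|A_{ij}|^2$ to the last trace. As $pq=w$, that trace
equals $(p^2-w)|b|^2+(q^2-w)|c|^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The positivity alternative}

We use Hopf's strong maximum principle in the following form
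\cite[Theorem~3.5]{GT}. \emph{If $V\ge0$ is continuous on a domain in $\C$, and
$v\ge0$ is a $C^2$ function with $\dbar\partial v\le Vv$ that vanishes at one
point of the domain, then $v\equiv0$.}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
If $w>0$ on $X$, then $P$ is positive definite, since its trace is positive.
Otherwise $m:=\min_Xw\le0$. The function $v:=w-m$ satisfies $v\ge0$ and
$v\ge w$, and $|b|^2+|c|^2\le|A|^2$. Therefore \eqref{eq:det} gives, in every
chart,
\begin{equation}\label{eq:super}
 \dbar\partial v\le2|A|^2v-R\le2|A|^2v.
\end{equation}
By the maximum principle the zero set of $v$ is open. It is also closed and
nonempty, so $v\equiv0$. Now \eqref{eq:super} forces $R\equiv0$, that is,
\[
 D'P=0,\qquad pb=0,\qquad qc=0.
\]
Here $p>0\ge q$, because $p+q=2$ and $pq=m\le0$. In particular $b=0$. By
Lemma~\ref{lem:parallel}, $p$ and $q$ are constant, the eigenlines of $P$ give
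a holomorphic splitting $E=L_p\oplus L_q$, and $\Phi$ is not diagonal in this
splitting. So $c\,dz$ is a nonzero holomorphic section of
$K_X\otimes\operatorname{Hom}(L_p,L_q)$. It follows that $q=0$ and $p=2$.

With $P=\diag(2,0)$ and $b=0$ we have $A^*P=\bar aP$. The first formula in
\eqref{eq:variation} thus reads $0=2\bar a[A,P]$, whose lower left entry is
$4\bar ac$. The zeros of $c$ are isolated, so $a\equiv0$. Hence $c$ is the only
nonzero entry of $A$, and for each $\nu\in\C^*$ the holomorphic automorphism
$\diag(\nu^{-1},\nu)$ of $L_p\oplus L_q$ conjugates $\Phi$ to $\nu^2\Phi$. This
shows that $(E,\Phi)$ is $\C^*$-fixed.
\end{proof}

\subsection{Monotonicity and rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases of Proposition~\ref{prop:positive}, $P$ is positive semidefinite.
By \eqref{eq:hitchin} and \eqref{eq:variation},
\[
 t\,\partial_te_t=2\kappa\,\bigl|P^{1/2}A\bigr|^2\ge0,
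\]
which is (i). If equality holds at a point where $A\ne0$, then $P$ is singular
there. The second case of Proposition~\ref{prop:positive} then holds, which
gives (ii).
\end{proof}

\begin{thebibliography}{9}

\bibitem{DaiLi}
S. Dai and Q. Li,
\emph{On cyclic Higgs bundles},
Math. Ann. \textbf{376} (2020), no. 3--4, 1225--1260.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, Berlin, 1983.

\bibitem{Hitchin}
N. J. Hitchin,
\emph{The self-duality equations on a Riemann surface},
Proc. London Math. Soc. (3) \textbf{55} (1987), no. 1, 59--126.

\bibitem{Hu}
T. Hu,
\emph{Pointwise energy monotonicity for stable Higgs bundles},
preprint (2026), arXiv:2609.35278.

\bibitem{LiHarmonic}
Q. Li,
\emph{Harmonic maps for Hitchin representations},
Geom. Funct. Anal. \textbf{29} (2019), no. 2, 539--560.

\bibitem{LiSurvey}
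Q. Li,
\emph{An introduction to Higgs bundles via harmonic maps},
SIGMA \textbf{15} (2019), 035, 30 pp.

\bibitem{SagmanTosic}
N. Sagman and O. To\v{s}i\'c,
\emph{On Hitchin's equations for cyclic $G$-Higgs bundles},
Adv. Math. \textbf{482} (2025), part A, article no. 110599.

\bibitem{Simpson}
C. T. Simpson,
\emph{Constructing variations of Hodge structure using Yang--Mills theory and
applications to uniformization},
J. Amer. Math. Soc. \textbf{1} (1988), no. 4, 867--918.

\end{thebibliography}
\end{document}
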